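\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=1.3in,right=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\epsilon}

\title[Volterra Equations with General Kernels]{Blow--up Times and Growth Rates for Superlinear Volterra Equations with General Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{45D05, 45G10, 45M05, 34K25}
\keywords{Volterra equations, blow--up time, Osgood condition, growth rates}

\begin{document}

\begin{abstract}
We study positive solutions of $x=H+k*f(x)$ without assuming that the kernel behaves like a power. For arbitrary nondecreasing $f$ and $H$, and every nondecreasing kernel, we determine the blow--up time to within an absolute constant factor. The result extends to all kernels with a reverse doubling primitive. When $f(x)/x$ increases to infinity, we give an explicit necessary and sufficient condition for blow--up in terms of the Laplace transform of $k$. It holds for every kernel which is monotone near zero, however flat or singular, and for every kernel if $f$ is mildly regular. In the same generality we find the exact growth rate of unbounded global solutions, including the effect of large forcing terms. This confirms a conjecture of Appleby and Patterson.
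\end{abstract}
\maketitle

\section{Introduction}
We ask when, and how quickly, solutions of
\begin{equation}\label{eq.main}
x(t)=H(t)+\int_0^t k(t-s)f(x(s))\,ds,\quad t\ge0,
\end{equation}
become large. Throughout the paper the kernel obeys
\begin{equation}\label{eq.k}
k\in L^1_{\rm loc}([0,\infty);[0,\infty)),\qquad K(t):=\int_0^t k(s)\,ds>0\quad\text{for all }t>0,
\end{equation}
and the remaining data obey
\begin{equation}\label{eq.fH}
f,H\in C([0,\infty);[0,\infty)),\qquad f(x)>0\text{ for }x>0,\qquad \inf H>0.
\end{equation}
A solution is a continuous nonnegative function which satisfies \eqref{eq.main} on a maximal interval $[0,T)$. Solutions exist, and they are unbounded if $T<\infty$ \cite[Theorem 12.1.1]{GLS}; in that case they \emph{blow up}. We never assume uniqueness. The integro--differential equation
\begin{equation}\label{eq.vide}
x'(t)=h(t)+\int_0^t w(t-s)f(x(s))\,ds,\qquad w\ge0,
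\end{equation}
is the special case of \eqref{eq.main} with the nondecreasing kernel $k(t)=\int_0^tw(s)\,ds$.

Equation \eqref{eq.main} models ignition in a diffusive medium with a localised source \cite{RLO}. Work on it has been organised around three questions \cite{Rob}: whether solutions blow up, at what time they do so, and at what rate they grow.

The first question is settled for kernels comparable to $t^{\alpha-1}$ near zero. The criterion is then $\int^\infty(u/f(u))^{1/\alpha}\,du/u<\infty$; see Mydlarczyk \cite{My94,My99} and Brunner and Yang \cite{BY}, and Gripenberg \cite{Gr} for the corresponding uniqueness theorem. For other kernels there are necessary conditions and sufficient conditions \cite{BO,MO07}, and sharp results for particular classes such as power nonlinearities \cite{MO08,My01}. Bounds for the blow--up time appear in \cite{FLLX,Ma,MO10,RLO}, but we know of no upper and lower bounds which match for general $k$ and $f$. Appleby and Patterson \cite{AP} single out the estimation of this time as an open problem. They find exact growth rates for \eqref{eq.vide} when $w(0)>0$. When $w(0)=0$ they obtain only that global solutions grow more slowly. They also conjecture that a sufficiently large forcing term dominates the growth.

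We address all three questions for kernels with no prescribed form at zero. First, we show that $T$ is comparable to the least time in which the recursion
\[
z_{n+1}=H(t_{n+1})+K(t_{n+1}-t_n)f(z_n)
\]
can be driven to infinity. For \eqref{eq.vide} with $h\ge0$, the two times differ by a factor of at most $80$, whatever the choice of $w$ and of the nondecreasing function $f$.

Second, let $\hat k$ be the Laplace transform of $k$, and define $\Lambda$ by $\hat k(\Lambda(x))=x/f(x)$. When $f(x)/x$ increases to infinity, and under a weak regularity condition on either $k$ or $f$, large solutions blow up if and only if
\begin{equation}\label{eq.intro}
\sum_{n}\frac{\log(a_{n+1}/a_n)}{\Lambda(a_n)}<\infty,\qquad\text{where }a_{n+1}=f(a_n).
\end{equation}
If $f$ has polynomial growth, this is the Osgood--type test $\int^\infty du/(u\Lambda(u))<\infty$.

Third, if the series diverges, its interpolated partial sums give a function $S$ for which
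\[
S(x(t))\sim\max_{0\le s\le t}\{S(H(s))+t-s\},\quad t\to\infty,
\]
whenever $H$ is nondecreasing and $x(t)\to\infty$. We do not study the profile of explosive solutions as $t\to T^-$.

Several ingredients have a history. Bounding a solution from below along a sequence of levels is the method behind the sufficient conditions of \cite{Ok,MO07,MO10}; our contribution there is the converse. The number $\Lambda(x)$ is the Malthusian parameter of renewal theory for the linear equation with coefficient $f(x)/x$. Series indexed by iterates occur in \cite{Ok}, and in the criterion of Amini, Devroye, Griffiths and Olver \cite{ADGO} for explosion of heavy--tailed branching processes. The latter problem concerns concave nonlinearities near zero (see also \cite{Va}) and is not treated here. Comparison with bounded delay equations is central to \cite{AP}.

Section \ref{sec.blow} states the results on blow--up. Sections \ref{sec.growth} and \ref{sec.pert} treat growth rates with bounded and with general forcing, and Section \ref{sec.ex} gives examples. The lemmas are proved in Section \ref{sec.lem} and the main results in Section \ref{sec.proofs}.

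\section{Blow--up Times and Blow--up Conditions}\label{sec.blow}
Our estimate of the blow--up time uses the reverse doubling condition
\begin{equation}\label{eq.RD}
K(At)\ge2K(t)\quad\text{for all }t>0\text{ and some }A\ge2.
\end{equation}
Every nondecreasing kernel obeys \eqref{eq.RD} with $A=2$, and every Abel kernel $t^{\alpha-1}$ obeys it for some $A$. The condition puts no limit on how flat $k$ may be at zero.

\begin{definition}
A \emph{chain} is a finite sequence $0=t_0<\dots<t_N$, $N\ge0$, together with the values
\[
z_0=H(0),\qquad z_{n+1}=H(t_{n+1})+K(t_{n+1}-t_n)f(z_n).
\]
Let $X(t)\in(0,\infty]$ be the supremum of $z_N$ over all chains with $t_N\le t$, and let $T_*=\sup\{t:X(t)<\infty\}$.
\end{definition}

\begin{theorem}\label{thm.time}
Suppose that $f$ and $H$ are nondecreasing and that \eqref{eq.RD} holds. Every solution of \eqref{eq.main} obeys
\[
X(t)\le x(t)\le X(5A^4t),\quad 0\le t<T,\qquad\text{and}\qquad T\le T_*\le5A^4\,T.
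\]
In particular, solutions blow up if and only if $T_*<\infty$.
\end{theorem}

Thus keeping a single term of the memory at each step changes the time scale only by a bounded factor. Under convexity hypotheses a nearly optimal chain can be written down.

\begin{corollary}\label{cor.time}
Suppose that $H\equiv\psi$, that $f$ is convex, nondecreasing and unbounded, and that $K$ is log--concave and obeys \eqref{eq.RD}. Put $g(v)=f(\psi+v)-f(\psi)$, define $v_0>0$ by $g(v_0)=f(\psi)$, and let
\[
h_n=K^{-1}\big(v_n/g(v_n)\big),\qquad v_{n+1}=K(Ah_n)g(v_n).
\]
Then
\[
\frac1{10A^5}\sum_{n=0}^\infty h_n\le T\le2A\sum_{n=0}^\infty h_n .
\]
\end{corollary}

We now drop \eqref{eq.RD} and the monotonicity of $H$. Instead we assume that
\begin{equation}\label{eq.super}
\begin{gathered}
\hat k(\lambda):=\int_0^\infty e^{-\lambda s}k(s)\,ds<\infty\quad\text{for some }\lambda>0,\\
L(x):=f(x)/x\ \text{ is eventually nondecreasing},\qquad \lim_{x\to\infty}L(x)=\infty.
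\end{gathered}
\end{equation}
Write
\[
\Psi(\lambda)=-\log\hat k(\lambda),\qquad\Theta(\lambda)=\Psi(\lambda)/\lambda,\qquad\Lambda(x)=\Psi^{-1}(\log L(x)).
\]
By Lemma \ref{lem.psi} we can fix $\lambda_*>0$ such that $\hat k(\lambda_*)\le1$ and $\Theta$ decreases to zero on $[\lambda_*,\infty)$. Fix any $a_0>1$ so large that $L$ is nondecreasing on $[a_0,\infty)$, $L(a_0)\ge2$, $\Lambda(a_0)>\lambda_*$, and $f\le f(a_0)$ on $[0,a_0]$. Set
\[
a_{n+1}=f(a_n),\qquad\lambda_n=\Lambda(a_n),\qquad\ell_n=\log\frac{a_{n+1}}{a_n}=\Psi(\lambda_n),\qquad\theta_n=\frac{\ell_n}{\lambda_n}=\Theta(\lambda_n).
\]
Then $\lambda_n$ is nondecreasing and unbounded, and $\theta_n$ is nonincreasing. The series in \eqref{eq.intro} is $\sum\theta_n$. Its $n$th term is the time needed to pass from $a_n$ to $a_{n+1}$ at the exponential rate $\lambda_n$.

For one implication we need \emph{one} of the following two conditions:
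\begin{gather}
\int^\infty\log^+\Big(\frac1{\Psi'(\lambda)}\Big)\frac{d\lambda}{\lambda^2}<\infty;\tag{R1}\\
\text{for each }\eta>0,\quad L(2x)\ge(1+x^{-\eta})L(x)\quad\text{for all large }x.\tag{R2}
\end{gather}
Condition (R1) involves only the kernel, and it holds whenever $k$ is monotone near zero (Lemma \ref{lem.psi}). Condition (R2) involves only the nonlinearity. It holds for $x^p$, for $e^x$, and for $x$ times any positive power of an iterated logarithm.

\begin{theorem}\label{thm.crit}
Suppose that \eqref{eq.super} holds.
\begin{enumerate}[(i.)]
\item If $\sum\theta_n<\infty$, then no global solution of \eqref{eq.main} satisfies $x(t)\ge a_0$ for all large $t$. In particular, every solution blows up if $K(\infty)=\infty$ or if $H\ge a_0$.
\item If $\sum\theta_n=\infty$, and (R1) or (R2) holds, then every solution of \eqref{eq.main} is global.
\end{enumerate}
\end{theorem}

Example \ref{ex.lac} shows that (ii.) can fail when neither condition holds, even for convex $f$. The series can often be replaced by an integral. Define
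\begin{equation}\label{eq.S}
S(x)=\sum_{m<n}\theta_m+\frac{\log(x/a_n)}{\lambda_n}\quad\text{for }a_n\le x\le a_{n+1},\qquad I(x)=\int_{a_0}^x\frac{du}{u\Lambda(u)},
\end{equation}
and put $S(x)=0$ for $x\le a_0$.

\begin{corollary}\label{cor.int}
Suppose that \eqref{eq.super} holds. Then $I\le S$ on $[a_0,\infty)$, and $S-I$ is bounded there if
\begin{equation}\label{eq.DC}
\int^\infty\Psi(\lambda)\lambda^{-2}\,d\lambda<\infty.
\end{equation}
If \eqref{eq.DC} holds, or if $f(x)\le x^p$ for some $p$ and all large $x$, then the condition $\sum\theta_n<\infty$ in Theorem \ref{thm.crit} is equivalent to
\begin{equation}\label{eq.osgood}
\int^\infty\frac{du}{u\,\Lambda(u)}<\infty .
\end{equation}
\end{corollary}

For $k\equiv1$ we have $u\Lambda(u)=f(u)$, and \eqref{eq.osgood} is Osgood's condition.

\section{Growth Rates of Solutions}\label{sec.growth}
When the series diverges, it measures time with the exact constant.

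\begin{theorem}\label{thm.growth}
Suppose that \eqref{eq.super} and one of (R1), (R2) hold, that $\sum\theta_n=\infty$, and that $H$ is bounded. Every solution of \eqref{eq.main} with $x(t)\to\infty$ obeys
\[
\lim_{t\to\infty}\frac{S(x(t))}{t}=1 .
\]
If \eqref{eq.DC} holds, then $S$ may be replaced by $I$.
\end{theorem}

The hypothesis $x(t)\to\infty$ is automatic if $K(\infty)=\infty$, as is the case for \eqref{eq.vide}.

The proof rests on a dichotomy. Over a range in which $\lambda_n$ is almost constant, the equation is almost linear. Over a range in which $\lambda_n$ changes greatly but $\theta_n$ does not, the kernel acts almost as a pure delay of length $\theta_n$. In both cases the passage from $a_n$ to $a_{n+1}$ takes time $\theta_n$ on average. We need only a bounded number of such ranges each time $\theta_n$ falls by a fixed factor, which keeps the errors at the junctions under control.

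\section{Extensions to Perturbed Equations}\label{sec.pert}
For a general forcing term, define
\[
M(t)=\max_{0\le s\le t}\{S(H(s))+t-s\},\qquad\rho=\limsup_{t\to\infty}\frac{S(H(t))}{t}.
\]

\begin{theorem}\label{thm.forced}
Suppose that \eqref{eq.super} and one of (R1), (R2) hold, and that $\sum\theta_n=\infty$. Let $x$ be a solution of \eqref{eq.main} with $x(t)\to\infty$. Then
\begin{equation}\label{eq.forced}
\liminf_{t\to\infty}\frac{S(x(t))}{t}\ge1,\qquad\limsup_{t\to\infty}\frac{S(x(t))}{M(t)}\le1,\qquad\limsup_{t\to\infty}\frac{S(x(t))}{t}=\max\{1,\rho\}.
\end{equation}
If $H$ is nondecreasing, then $S(x(t))\sim M(t)$ as $t\to\infty$.
\end{theorem}

Hence the unforced rate survives if and only if $\rho\le1$. When $\rho>1$ the forcing sets the upper rate, and if $S(H(t))/t\to\rho\in(1,\infty)$ then $S(x(t))\sim S(H(t))$. This proves, in a precise form, the conjecture at the end of \cite[Section 4]{AP}; see Example \ref{ex.abel}.

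\section{Examples}\label{sec.ex}
In Examples \ref{ex.abel}--\ref{ex.flat} we assume \eqref{eq.super} and take $H$ bounded. Formulae for $f$ are meant for large $x$.

\begin{example}\label{ex.abel}
Let $k(t)\sim t^{\alpha-1}/\Gamma(\alpha)$ as $t\to0^+$, with $\alpha>0$ and $K(\infty)=\infty$. Then (R1) and \eqref{eq.DC} hold, and $\Lambda\sim L^{1/\alpha}$. We recover the known blow--up criterion, and when it fails we obtain
\[
\int_{a_0}^{x(t)}\Big(\frac u{f(u)}\Big)^{1/\alpha}\frac{du}u\sim t .
\]
For \eqref{eq.vide}, the case $\alpha>2$ gives the rate when $w$ vanishes like a power at zero.

If $w$ is continuous with $w(0)>0$, then $\Lambda\sim\sqrt{w(0)L}$. For each $\delta\in(0,1)$ and large $u$,
\[
(1-\delta^2)L(\delta u)u^2\le2\int_0^uf(s)\,ds\le L(u)u^2+O(1).
\]
In the nonexplosive case it follows that $S\sim F_U/\sqrt{2w(0)}$, where $F_U(x)=\int_1^x(\int_0^uf)^{-1/2}du$ is the function used in \cite{AP}. So Theorem \ref{thm.forced} contains their characterisation of the rate preserving perturbations, without the hypothesis $w\in L^1$, and covers the larger perturbations left open there.
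\end{example}

\begin{example}
The kernel $k(t)=(4\pi t)^{-1/2}e^{-1/(4t)}$ describes a heat source driven by the temperature at unit distance from it. Here $\hat k(\lambda)=e^{-\sqrt\lambda}/(2\sqrt\lambda)$, so (R1) and \eqref{eq.DC} hold and $\Lambda\sim\log^2L$. Solutions blow up if and only if
\[
\int^\infty\frac{du}{u\log^2(f(u)/u)}<\infty.
\]
For $f(x)=x\exp((\log x)^\beta)$ with $\beta>0$, this means $\beta>1/2$. If $\beta=1/2$ then $\log\log x(t)\sim t$, and if $\beta<1/2$ then $\log x(t)\sim((1-2\beta)t)^{1/(1-2\beta)}$.
\end{example}

\begin{example}
The kernel $k(t)=e^{-t}\int_0^\infty t^{a-1}\,da/\Gamma(a)$ is more singular than any integrable power, and $\hat k(\lambda)=1/\log(1+\lambda)$. Again (R1) and \eqref{eq.DC} hold. Since $\Lambda=e^L-1$, solutions blow up if and only if $\int^\infty e^{-f(u)/u}\,du/u<\infty$. For $f(x)=cx\log\log x$ this means $c>1$, so a constant factor in $f$ decides the outcome.
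\end{example}

\begin{example}\label{ex.flat}
For the increasing kernel $k(t)=\exp(-e^{1/t})$ we have $\Psi(\lambda)\sim\lambda/\log\lambda$, so \eqref{eq.DC} fails and $\theta_n\sim1/\log\ell_n$. If $f(x)=e^x$, solutions blow up. If $f(x)=x^p$ with $p>1$, then $\theta_n\sim1/(n\log p)$. Solutions are then global and $\log\log\log x(t)\sim t\log p$. If $f(x)=x^{\log\log x}$, then $\theta_n\sim1/(n\log n)$ and solutions are global although \eqref{eq.osgood} holds. The series therefore cannot be replaced by the integral in general.
\end{example}

\begin{example}\label{ex.lac}
We construct a convex $f$ and a kernel for which $\sum\theta_n=\infty$ and yet solutions blow up. Let $H\equiv3$ and
\[
k=\sum_{j\ge1}2^{-j}\eps_j^{-1}\mathbf 1_{(\eps_j,2\eps_j)},\qquad f(x)=2^{j-1}(x-c_j)\ \text{ on }[b_{j-1},b_j],\quad j\ge3,
\]
with $f(x)=8x/3$ on $[0,3]$. Start from $\eps_1=1$, $\eps_2=1/2$, $b_2=3$, $c_3=1$. For $j\ge3$ choose $b_j\ge\max\{2c_j,b_{j-1}\}+1$ so large that
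\[
\eps_{j-1}\int_{b_{j-1}}^{b_j}\frac{du}{u\log(2^ju)}\ge1 .
\]
Then put $\eps_j=\min\{\eps_{j-1}/2,\,2^{-j}/(b_j+1)\}$ and $c_{j+1}=(b_j+c_j)/2$. The function $f$ is continuous and convex, and \eqref{eq.super} holds.

We have $\hat k(\lambda)\le2^{1-j}+e^{-\lambda\eps_{j-1}}$, while $u/f(u)\ge2^{1-j}(1+1/u)$ on $[b_{j-1},b_j]$. Hence $\Lambda(u)\le\log(2^ju)/\eps_{j-1}$ there, and $\sum\theta_n\ge I(\infty)=\infty$.

Suppose that $x$ is global and that $x\ge b_{j-1}$ from time $t$ onwards. After time $t+2\eps_{j-2}$, the terms $j-1$ and $j-2$ of $k$ contribute at least $3(b_{j-1}-c_j)\ge c_j+1$ to $x$. The terms from $j$ onwards have total mass $2^{1-j}$. So a lower bound $b\in[b_{j-1},b_j]$ for $x$ improves to $2^{1-j}f(b)+c_j+1=b+1$ after a further time $2\eps_j$. Thus $x\ge b_j$ from time $t+2\eps_{j-2}+2^{1-j}$ onwards. These delays are summable, a contradiction.
\end{example}

\section{Preliminary Results and Lemmas}\label{sec.lem}
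We write $k*u(t)=\int_0^tk(s)u(t-s)\,ds$. If $u$ is nonnegative and nondecreasing, then so is $k*u$.

\begin{lemma}\label{lem.psi}
Suppose that $\hat k$ is finite somewhere. For large $\lambda$, the function $\Psi$ is smooth, concave and increases to infinity, and $\Theta$ decreases strictly to zero. Condition (R1) holds if $k(t)\ge ct^m$ near zero for some $c>0$, $m\ge0$, or if \eqref{eq.RD} holds for small $t$. In particular it holds if $k$ is monotone near zero.
\end{lemma}
\begin{proof}
Concavity follows from H\"older's inequality, and $\hat k$ decreases to zero. Since $\hat k(\lambda)\ge e^{-\lambda t}K(t)$ for each $t>0$, we have $\Theta\to0$. As $\Theta$ is eventually positive, $\Theta'$ is negative at some point. It stays negative, because $(\lambda^2\Theta')'=\lambda\Psi''\le0$.

Next, $\Psi'(\lambda)=\int_0^\infty se^{-\lambda s}k(s)\,ds/\hat k(\lambda)$. If $k(t)\ge ct^m$ near zero, this is at least a constant times $\lambda^{-m-2}$ for large $\lambda$. If \eqref{eq.RD} holds for small $t$, then for large $\lambda$
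\[
\int_0^{1/\lambda}e^{-\lambda s}k(s)\,ds\le K(A/\lambda)-K(1/\lambda)\le e^A\int_{1/\lambda}^\infty e^{-\lambda s}k(s)\,ds,
\]
and so $\lambda\Psi'(\lambda)\ge(1+e^A)^{-1}$. Either bound gives (R1). A kernel which is nonincreasing near zero falls under the first case by \eqref{eq.k}, and a nondecreasing one under the second.
\end{proof}

The next lemma is the core of Theorem \ref{thm.time}. Let $X_\psi$ denote the function $X$ for the constant forcing $H\equiv\psi>0$.

\begin{lemma}\label{lem.chain}
Suppose that $f$ is nondecreasing and that \eqref{eq.RD} holds, and put $B=4A^4$. If $t_1>0$ and $\xi\in C([0,t_1];[0,\infty))$ obeys $\xi\le\psi+k*f(\xi)$, then $\xi(t_1)\le X_\psi((B+1)t_1)$.
\end{lemma}
\begin{proof}
Let $V=X_\psi-\psi$ and $\phi(v)=f(\psi+v)$. For $i\in\mathbb Z$ put $d_i=\inf\{t:V(t)>2^i\}$. Since $V(t)\ge K(t)f(\psi)$ and $K(\infty)=\infty$, each $d_i$ is finite and $d_i\to0$ as $i\to-\infty$. Let $d_\infty=\sup_id_i$. If $(B+1)t_1>d_\infty$, then $V((B+1)t_1)=\infty$ and there is nothing to prove, so assume otherwise.

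If $t>d_p$, some chain exceeds $\psi+2^p$ by time $t$. Adding one step gives $V(t+h)\ge K(h)\phi(2^p)$. By the continuity of $K$,
\begin{equation}\label{eq.step}
K(d_q-d_p)\,\phi(2^p)\le2^q\quad\text{whenever }p<q .
\end{equation}
Define $W(t)=2^i$ for $d_i<Bt\le d_{i+1}$. This function is positive and nondecreasing, its domain contains $(0,d_\infty/B)$, and $W(t)\le V(Bt)$. We claim that
\begin{equation}\label{eq.W}
k*\phi(W)\le W/2 .
\end{equation}

Fix $j$ with $d_j<d_{j+1}$. By monotonicity, it suffices to bound the left side by $2^{j-1}$ at $t=d_{j+1}/B$. With $s_i=d_{j+1}-d_i$, its value there is
\[
\sum_{i\le j}\phi(2^i)\big[K(s_i/B)-K(s_{i+1}/B)\big].
\]
Group the indices into the sets $G_m=\{i\le j:2^m<s_i\le2^{m+1}\}$, $m\in\mathbb Z$. For nonempty $G_m$, let $p_m=\max G_m$, and let $q_m\le j+1$ be the least index with $s_{q_m}\le2^{m-1}$. Then $p_m<q_m$ and $d_{q_m}-d_{p_m}\ge2^{m-1}$. By telescoping, \eqref{eq.RD} and \eqref{eq.step}, the sum over $G_m$ is at most
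\[
\phi(2^{p_m})K(2^{m+1}/B)\le\tfrac1{16}\phi(2^{p_m})K(2^{m-1})\le\tfrac1{16}2^{q_m}.
\]
If $m'\le m-2$ and both groups are nonempty, then $s_{p_{m'}}\le2^{m-1}$, so $q_m\le p_{m'}<q_{m'}$. Each integer therefore equals $q_m$ for at most two values of $m$. The whole sum is at most $\frac2{16}\sum_{i\le j+1}2^i=2^{j-1}$, which proves \eqref{eq.W}.

Put $\delta=t_1/(2B)$. If $\xi\le\psi+W(\cdot+\delta)$ on $[0,t)$, where $0\le t\le t_1$, then \eqref{eq.W} gives $\xi(t)\le\psi+W(t+\delta)/2$. Since $\xi$ is continuous and $W$ is positive and nondecreasing, the first inequality extends to all of $[0,t_1]$. Hence $\xi(t_1)\le\psi+V((B+1)t_1)$.
\end{proof}

For the rest of this section, assume \eqref{eq.super} and fix one of (R1), (R2) which holds. Put $y_n=\log a_n$ and $F(y)=\log f(e^y)$. Then $y_{n+1}=F(y_n)$, and the monotonicity of $L$ gives
\begin{equation}\label{eq.F}
F(y+d)\ge F(y)+d,\qquad y\ge y_0,\quad d\ge0 .
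\end{equation}

We now divide the indices $n$ into blocks. Fix $\eps\in(0,1/10)$, and let $r=1+\eps$, $N=\lceil1/\eps\rceil$ and $\eta=\eps^2/16$. Choose an integer $J$ with $r^{J-1}\ge4(N+2)$. Choose $n_0$ so large that $\nu_0:=\lambda_{n_0}$ obeys
\begin{equation}\label{eq.nu}
\nu_0\ge\max\{4\lambda_*,2/\eps\},\qquad\lambda_*\Theta(\nu_0)\le1/2,\qquad\eps\Psi(\nu_0)\ge4 .
\end{equation}
Under (R2), require also that its inequality holds with this $\eta$ for $x\ge a_{n_0}$. Constants $C_\eps$ depend only on $\eps$, $k$, $f$ and the choices already made.

Define $\nu_i$ by $\Theta(\nu_i)=r^{-i}\Theta(\nu_0)$. Since $\Psi$ increases, $\nu_{i+1}\ge r\nu_i$. Cut each interval $[\nu_i,\nu_{i+1})$ at those points $r^j\nu_i$ and $r^{-j}\nu_{i+1}$, $1\le j\le J$, which lie in it. This produces at most $2J+1$ cells $[\mu,\mu')$. Call a cell \emph{short} if $\mu'\le r\mu$, and \emph{long} otherwise. A long cell must equal $[r^J\nu_i,r^{-J}\nu_{i+1})$. Any interval $[\lambda,r\lambda)$ meets at most two of the intervals $[\nu_i,\nu_{i+1})$, so it contains at most four left endpoints $\mu$.

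Given $n_0\le P<Q$, sort the indices $P\le n<Q$ by the cell containing $\lambda_n$. This gives consecutive \emph{blocks} $p\le n<q$, each short or long like its cell. To a short block attach the number $\gamma\in(0,1]$ given by
\[
\gamma=\min\{1,\Psi'(r^2\mu)\}\ \text{ under (R1)},\qquad\gamma=\tfrac12a_q^{-\eta}\ \text{ under (R2)}.
\]

\begin{lemma}\label{lem.blocks}
The blocks have the following properties.
\begin{enumerate}[(a)]
\item We have $\displaystyle\sum_{\text{all blocks}}\Theta(\mu)\le C_\eps$ and $\displaystyle\sum_{\text{short blocks}}\mu^{-1}\log(4/\gamma)\le\eps S(a_Q)+C_\eps$.
\item In a short block, $\log L(2a_p)\ge\Psi(\mu/r)+\gamma$. If $q-p\ge2$, then also $\Psi(r^2\mu)\ge\ell_{q-2}+\gamma$.
\item In a long block whose cell lies in $[\nu_i,\nu_{i+1})$, put $\theta=\Theta(\nu_i)$ and $c=2\Psi(\nu_i)\ge2$. Then $\theta\le2\Theta(\mu)$, $K(r\theta)\ge e^{-c}$, and for $p\le n<q$,
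\[
\theta/r\le\theta_n\le\theta,\qquad\ell_n\ge(N+2)c,\qquad K(\theta/r^2)L(a_n)\le1/2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first sum is at most $(2J+1)\sum_i\Theta(\nu_i)<\infty$. The bound on the number of endpoints gives
\begin{equation}\label{eq.count}
\sum_{\mu\ge\lambda/r}\frac1\mu\le\frac{16}{\eps\lambda},\qquad\lambda>0 .
\end{equation}
Under (R1), the function $D=\log^+(1/\Psi')$ is nondecreasing, so
\[
\mu^{-1}\log(1/\gamma)=\mu^{-1}D(r^2\mu)\le C_\eps\int_{r^2\mu}^{r^3\mu}D(\lambda)\lambda^{-2}\,d\lambda .
\]
These intervals have bounded overlap, and the second sum is at most $C_\eps$. Under (R2),
\[
\log(4/\gamma)=\log8+\eta y_0+\eta\sum_{n<q}\lambda_n\theta_n,
\]
and $n<q$ implies $\mu\ge\lambda_n/r$. Exchange the order of summation and use \eqref{eq.count}. The second sum is then at most $C_\eps+16\eta\eps^{-1}\sum_{n<Q}\theta_n=C_\eps+\eps S(a_Q)$.

(b) In a short block, $\Psi(\mu)\le\ell_n\le\Psi(r\mu)$. Under (R1), concavity and $\mu\ge2/\eps$ show that $\Psi(\mu)-\Psi(\mu/r)$ and $\Psi(r^2\mu)-\Psi(r\mu)$ are both at least $\Psi'(r^2\mu)\ge\gamma$. Under (R2), we have $\ell_{n+1}\ge\log L(2a_n)\ge\ell_n+\gamma$ for $p\le n<q$; take $n=p$ and $n=q-2$.

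(c) The bounds on $\theta$ and $\theta_n$ hold because $\Theta(\nu_{i+1})=\theta/r$. They imply
\[
(N+2)c\le r^{J-1}\Psi(\nu_i)\le\ell_n\le r^{1-J}\Psi(\nu_{i+1})\le\eps\Psi(\nu_{i+1})/4 .
\]
Splitting $\hat k(\nu_i)$ at $r\theta$ and using \eqref{eq.nu}, we get
\[
K(r\theta)\ge\hat k(\nu_i)-e^{-(\nu_i-\lambda_*)r\theta}=e^{-\Psi(\nu_i)}\big(1-e^{-\eps\Psi(\nu_i)+\lambda_*r\theta}\big)\ge e^{-c}.
\]
Finally, $K(\theta/r^2)\le e^{\nu_{i+1}\theta/r^2}\hat k(\nu_{i+1})\le e^{-\eps\Psi(\nu_{i+1})/2}$. Hence $K(\theta/r^2)L(a_n)\le e^{-\eps\Psi(\nu_{i+1})/4}\le1/2$.
\end{proof}

The last two lemmas bound the growth from below and from above.

\begin{lemma}\label{lem.lower}
Let $x$ be a global solution with $x(t)\to\infty$, and let $\tau_n$ be the least time from which $x\ge2a_n$ for ever. For $n_0\le P<Q$,
\[
\tau_Q-\tau_P\le r^3\big(S(a_Q)-S(a_P)\big)+4\eps S(a_Q)+C_\eps .
\]
\end{lemma}
\begin{proof}
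\emph{Short blocks.} Put $\lambda=\mu/r$ and $h=2\lambda^{-1}(\Psi(\lambda)+\log(2/\gamma))$. Since $\lambda/2\ge\lambda_*$,
\[
\int_h^\infty e^{-\lambda s}k(s)\,ds\le e^{-\lambda h/2}=\frac\gamma2\,\hat k(\lambda).
\]
By Lemma \ref{lem.blocks}(b), $L(2a_p)\int_0^he^{-\lambda s}k(s)\,ds\ge e^\gamma(1-\gamma/2)>1$.

Let $E(t)=2a_pe^{\lambda(t-\tau_p-h)}$. Then $x\ge E$ on $[\tau_p,\tau_p+h]$. If $t\ge\tau_p+h$ and $x\ge E$ on $[\tau_p,t]$, then
\[
x(t)\ge L(2a_p)\int_0^hk(s)E(t-s)\,ds>E(t).
\]
By continuity, $x\ge E$ on $[\tau_p,\infty)$. As $\ell_n\le r\mu\theta_n$ in the block, we conclude that
\[
\tau_q-\tau_p\le h+\frac{y_q-y_p}\lambda\le r^2\sum_{n=p}^{q-1}\theta_n+4\Theta(\mu)+\frac4\mu\log\frac4\gamma .
\]

\emph{Long blocks.} If $\log x\ge y\ge y_0$ from time $t$ onwards, then Lemma \ref{lem.blocks}(c) gives $\log x\ge F(y)-c$ from time $t+r\theta$ onwards. Start at time $\tau_n$ with $y=y_n$, where $p\le n<q$. One such step gives $\log x\ge y_n+(N+1)c$. By \eqref{eq.F} and induction, $m+1$ steps give
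\[
\log x\ge y_{n+m}+(N+1-m)c\ge y_{n+m}+\log2,\qquad0\le m\le N.
\]
Thus $\tau_{n+m}\le\tau_n+(m+1)r\theta$. Crossing the block in stages of at most $N$ indices yields
\[
\tau_q-\tau_p\le r\theta\Big(q-p+\Big\lceil\frac{q-p}N\Big\rceil\Big)\le r^3\sum_{n=p}^{q-1}\theta_n+4\Theta(\mu).
\]
Sum over all blocks and apply Lemma \ref{lem.blocks}(a).
\end{proof}

\begin{lemma}\label{lem.upper}
Suppose that $\sum\theta_n=\infty$, and let $Y:[0,\infty)\to[a_0,\infty)$ be the inverse of $S$. If $\xi\in C([0,t_1];[0,\infty))$ obeys $\xi\le Y+k*f(\xi)$, then
\[
(r^{-3}-\eps)\,S(\xi(t_1))\le t_1+C_\eps .
\]
\end{lemma}
\begin{proof}
Define the envelope
\[
\zeta(t)=\max_{0\le s\le t}\ \max\{\xi(s),Y(s)\}\,e^{\lambda_*(t-s)} .
\]
It is continuous and strictly increasing, with $\zeta(0)=a_0$ and $f(\xi)\le f(\zeta)$. Each of $Y$, $\zeta$ and $f(\zeta)$ remains nondecreasing after multiplication by $e^{-\lambda_*t}$. We claim that for $0\le t_0\le t\le t_1$,
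\begin{equation}\label{eq.U}
\zeta(t)\le Y(t)+f(\zeta(t_0))e^{\lambda_*(t-t_0)}+\int_0^{t-t_0}k(s)f(\zeta(t-s))\,ds=:R(t).
\end{equation}
For $s\ge t-t_0$ we have $f(\zeta(t-s))\le f(\zeta(t_0))e^{\lambda_*(t-s-t_0)}$. Since $\hat k(\lambda_*)\le1$, this gives $\xi\le R$ on $[t_0,t_1]$. Also $Y\le R$, $\zeta(t_0)\le R(t_0)$, and $R(t)e^{-\lambda_*t}$ is nondecreasing. The definition of $\zeta$ now gives \eqref{eq.U}.

Let $Q$ be the largest index with $a_Q\le\zeta(t_1)$. Then $S(\xi(t_1))\le S(a_Q)+\theta_0$, so we may assume $Q>n_0$. Take $P=n_0$. For $y_0\le y\le y_Q$, let $\sigma(y)$ be the time at which $\log\zeta=y$, and write $\sigma_n=\sigma(y_n)$. Since $\zeta\ge Y$, we have $\sigma_n\le S(a_n)$.

\emph{Short blocks.} We show that
\begin{equation}\label{eq.short}
\sigma_q-\sigma_p\ge r^{-2}\sum_{n=p}^{q-1}\theta_n-3\Theta(\mu)-\frac1\mu\log\frac4\gamma .
\end{equation}
This is trivial if $q-p\le3$. Otherwise put $\lambda=r^2\mu$, and let $\omega$ be the maximum of $\zeta(t)e^{-\lambda(t-\sigma_p)}$ on $[\sigma_p,\sigma_{q-2}]$. On this interval $f(\zeta)\le L(a_{q-2})\zeta$, and $L(a_{q-2})\hat k(\lambda)\le e^{-\gamma}$ by Lemma \ref{lem.blocks}(b). Also $Y(t)\le a_pe^{\lambda(t-\sigma_p)}$ there, because $Y(\sigma_p)\le a_p$ and $\log Y$ has slope at most $\lambda$ on $[0,S(a_{q-2})]$.

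Now \eqref{eq.U} with $t_0=\sigma_p$ gives $\omega\le a_p+a_{p+1}+e^{-\gamma}\omega$, whence $\omega\le4a_{p+1}/\gamma$. Evaluating at $t=\sigma_{q-2}$, we find
\[
\lambda(\sigma_{q-2}-\sigma_p)\ge\sum_{n=p+1}^{q-3}\ell_n-\log\frac4\gamma .
\]
Since $\ell_n\ge\mu\theta_n$ and $\theta_n\le\Theta(\mu)$ in the block, \eqref{eq.short} follows.

\emph{Long blocks.} Put $h=\theta/r^2$, and suppose that $p\le n$ and $n+N+1\le q-1$. For $0\le m\le N$, let $b_m=y_{n+m+1}-2(N-m)$. By Lemma \ref{lem.blocks}(c) and \eqref{eq.F},
\begin{equation}\label{eq.b}
y_{n+m}\le b_m\le y_{n+m+1},\qquad F(b_m)+2\le b_{m+1}\quad(m<N).
\end{equation}
We prove by induction that $\sigma(b_m)\ge\sigma_n+mh$. This is clear for $m=0$. Suppose that it holds for some $m<N$, but that $t:=\sigma(b_{m+1})<\sigma_n+(m+1)h$. Put $t_0=\sigma(b_m)$, so that $t-t_0<h$.

Since $h\le\theta_j$ throughout the block, $t\le S(a_{n+m+1})$. Hence $Y(t)\le a_{n+m+1}\le e^{F(b_m)}$. Moreover $e^{\lambda_*h}\le2$ by \eqref{eq.nu}. The integral in \eqref{eq.U} is at most $K(h)L(a_{q-1})e^{b_{m+1}}\le e^{b_{m+1}}/2$. Thus \eqref{eq.U} gives $e^{b_{m+1}}\le6e^{F(b_m)}$, which contradicts \eqref{eq.b} because $6<e^2$.

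Taking $m=N$ gives $\sigma_{n+N+1}\ge\sigma_n+Nh$. Repeating this across the block,
\begin{equation}\label{eq.long}
\sigma_q-\sigma_p\ge Nh\Big\lfloor\frac{q-p-1}{N+1}\Big\rfloor\ge r^{-3}\sum_{n=p}^{q-1}\theta_n-2N\Theta(\mu).
\end{equation}
Sum \eqref{eq.short} and \eqref{eq.long} over all blocks. Lemma \ref{lem.blocks}(a) yields $t_1\ge\sigma_Q\ge(r^{-3}-\eps)S(a_Q)-C_\eps$, as required.
\end{proof}

\section{Proofs of Main Results}\label{sec.proofs}
\begin{proof}[Proof of Theorem \ref{thm.time}]
For any chain, induction on $n$ in \eqref{eq.main} shows that $x\ge z_n$ on $[t_n,T)$. Hence $X\le x$ on $[0,T)$, and $T\le T_*$.

Fix $t\in(0,T)$ and put $\psi=H(t)$. On $[0,t]$ we have $x\le\psi+k*f(x)$, so Lemma \ref{lem.chain} gives $x(t)\le X_\psi((4A^4+1)t)$. Inserting an initial step of length $t$ into a chain shows that $X(t+s)\ge X_\psi(s)$. Therefore
\[
x(t)\le X((4A^4+2)t)\le X(5A^4t).
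\]
If $5A^4T<T_*$, then $T$ would be finite and $x$ bounded, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.time}]
The function $K$ is log--concave, nondecreasing and unbounded, hence strictly increasing. By \eqref{eq.RD}, $v_{n+1}\ge2v_n$. By convexity $g(v)/v$ is nondecreasing, so $h_n$ is nonincreasing. The chain with steps $h_0,Ah_0,Ah_1,\dots$ has $z_{n+1}\ge\psi+v_n$. Thus $T\le T_*\le h_0+A\sum h_n$, which gives the upper bound.

For the lower bound, consider a step of length $c$ in any chain, leading from $\psi+u$ to $\psi+u'$. Suppose that the levels it crosses are $v_n,\dots,v_{n'}$, so that $u<v_n\le v_{n'}\le u'$. Since $f(\psi+v_n)\le2g(v_n)$,
\begin{equation}\label{eq.cross}
v_{n'}\le K(Ac)g(v_n)=v_nK(Ac)/K(h_n).
\end{equation}
We claim that $h_n+\dots+h_{n'}\le2Ac$. By \eqref{eq.cross}, $h_n\le Ac$. If $c\le h_n$, then \eqref{eq.cross} gives $n'\le n+1$, and the claim follows.

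If $c>h_n$, let $\kappa_i>0$ be the slope of the chord of $\log K$ over $[h_i,Ah_i]$. By concavity $\kappa_i$ is nondecreasing in $i$, and \eqref{eq.cross} gives
\[
(A-1)\kappa_n\sum_{i=n}^{n'-1}h_i\le\log\frac{v_{n'}}{v_n}\le\log\frac{K(Ac)}{K(h_n)}\le\kappa_nAc .
\]
Hence $h_n+\dots+h_{n'}\le2c+c\le2Ac$, proving the claim.

If $t>T_*$, chains of duration at most $t$ cross arbitrarily many of the levels $v_0,v_1,\dots$. Summing the claim over their steps gives $\sum h_n\le2AT_*\le10A^5T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.crit}]
(i.) Suppose that $x$ is global and eventually at least $a_0$. After a shift of time, $x\ge a_0$ and $x\ge c+k*f(x)$ on $[0,\infty)$, where $c=\inf H>0$. Since $\lambda_0>\lambda_*$, we can choose $s_0>0$ so large that, with $s_\infty=s_0+2\sum\theta_n$,
\[
a_0e^{-\lambda_0s_0+\lambda_*s_\infty}<c .
\]
Put $t_n=s_n+\theta_n$ and $s_{n+1}=t_n+\theta_n$. Define $Z=a_0$ on $[0,s_0]$, and
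\[
Z(t)=a_n\ \text{ on }[s_n,t_n],\qquad Z(t)=a_ne^{\lambda_n(t-t_n)}\ \text{ on }[t_n,s_{n+1}].
\]
Then $Z$ is continuous and nondecreasing, and $Z(t)\to\infty$ as $t\to s_\infty^-$.

Let $E_n(s)=a_{n+1}e^{\lambda_n(s-t_n)}$ for $s\in\mathbb R$. For $m\le n$ we have $\lambda_n(t_n-s_m)\ge\ell_m+\dots+\ell_n$, so $E_n(s_m)\le a_m$. It follows that $E_n\le f(Z)$ on $[0,s_0]$, and on $[s_{m-1},s_m]$ for $1\le m\le n$. The same inequality holds on $[s_n,t_n]$, where $f(Z)=a_{n+1}$, and on $[t_n,s_{n+1}]$, where $E_n=L(a_n)Z$. For $s\le0$ we have $E_n(s)\le a_0e^{-\lambda_0s_0+\lambda_*s}$. Hence, for $t\in[t_n,s_{n+1}]$,
\[
k*f(Z)(t)\ge\hat k(\lambda_n)E_n(t)-\int_{-\infty}^0k(t-s)E_n(s)\,ds\ge Z(t)-a_0e^{-\lambda_0s_0+\lambda_*t}>Z(t)-c .
\]
By monotonicity, $c+k*f(Z)>Z$ also on $[s_n,t_n]$ for $n\ge1$, and thus on all of $[t_0,s_\infty)$.

Now $x\ge Z$ on $[0,t_0]$. If $t_0\le t<s_\infty$ and $x\ge Z$ on $[0,t]$, then $x(t)\ge c+k*f(Z)(t)>Z(t)$. By continuity $x\ge Z$ on $[0,s_\infty)$, which contradicts global existence. For the last assertion of (i.), note that $x\ge H$ and $x(t)\ge K(t)\inf_{u\ge c}f(u)$, where the infimum is positive.

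(ii.) Fix $t<T$ and put $m=M(t)-t\ge0$. Then $H(s)\le Y(s+m)$ for $0\le s\le t$. Define
\[
\xi(s)=\min\{Y(s),H(0)\}\ \text{ on }[0,m],\qquad\xi(s)=x(s-m)\ \text{ on }[m,m+t].
\]
This function is continuous and obeys $\xi\le Y+k*f(\xi)$. By Lemma \ref{lem.upper},
\begin{equation}\label{eq.upperfinal}
(r^{-3}-\eps)\,S(x(t))\le M(t)+C_\eps,\qquad0\le t<T .
\end{equation}
Since $M$ is locally bounded and $S(\infty)=\infty$, the solution is bounded on bounded intervals. Hence $T=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.int}]
On $[a_n,a_{n+1}]$ we have $\lambda_n\le\Lambda\le\lambda_{n+1}$. So $S-I$ is nonnegative and nondecreasing, and
\[
S-I\le\Delta:=\sum_n\ell_n\Big(\frac1{\lambda_n}-\frac1{\lambda_{n+1}}\Big)\le\int_{\lambda_0}^\infty\frac{\Psi(\lambda)}{\lambda^2}\,d\lambda .
\]
This proves the assertions under \eqref{eq.DC}. If $f(x)\le x^p$ for large $x$, then $\ell_n\le py_n$ for large $n$. Summation by parts gives
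\[
\sum_ny_n\Big(\frac1{\lambda_n}-\frac1{\lambda_{n+1}}\Big)\le\frac{y_0}{\lambda_0}+\sum_{n\ge1}\frac{\ell_{n-1}}{\lambda_n}\le\frac{y_0}{\lambda_0}+I(\infty).
\]
Thus $I(\infty)<\infty$ implies $\Delta<\infty$, and hence $\sum\theta_n<\infty$. The converse follows from $I\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.forced}]
Since $M(t)\ge t$, letting $t\to\infty$ and then $\eps\to0^+$ in \eqref{eq.upperfinal} proves the second relation in \eqref{eq.forced}.

Given $t$, let $Q$ be the least index greater than $n_0$ with $x(t)<2a_Q$. Then $\tau_Q\ge t$ and $S(a_Q)\le S(x(t))+C_\eps$. Lemma \ref{lem.lower} with $P=n_0$ gives
\begin{equation}\label{eq.lowerfinal}
t\le(r^3+4\eps)S(x(t))+\tau_{n_0}+C_\eps ,
\end{equation}
and the first relation follows. The definition of $M$ gives $\limsup M(t)/t\le\max\{1,\rho\}$. Together with $x\ge H$ and the first two relations, this proves the third.

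Now let $H$ be nondecreasing and let $s\le t$. If $H(s)\ge2a_{n_0}$, take the largest $P$ with $2a_P\le H(s)$. Since $x\ge H$, we have $\tau_P\le s$ and $P<Q$. Also $S(H(s))\le S(a_{P+2})\le S(a_P)+2\theta_0$. Lemma \ref{lem.lower} yields
\[
S(H(s))+t-s\le(r^3+4\eps)S(x(t))+\tau_{n_0}+C_\eps .
\]
If $H(s)<2a_{n_0}$, the same inequality follows from \eqref{eq.lowerfinal}. Maximise over $s$, let $t\to\infty$, and then let $\eps\to0^+$. This gives $\liminf S(x(t))/M(t)\ge1$, and so $S(x(t))\sim M(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.growth}]
If $H$ is bounded then $\rho=0$, and \eqref{eq.forced} gives $S(x(t))\sim t$. Under \eqref{eq.DC}, Corollary \ref{cor.int} shows that $S-I$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGO}
O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver.
On explosions in heavy-tailed branching random walks.
{\em Ann. Probab.}, 41:1864--1899, 2013.

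\bibitem{AP}
J.~A.~D. Appleby and D.~D. Patterson.
Blow-up and superexponential growth in superlinear Volterra equations.
arXiv:1710.07583, 2017.

\bibitem{BY}
H.~Brunner and Z.~Yang.
Blow-up behavior of Hammerstein-type Volterra integral equations.
{\em J. Integral Equations Appl.}, 24:487--512, 2012.

\bibitem{BO}
P.~J. Bushell and W.~Okrasi\'nski.
On the maximal interval of existence for solutions to some non-linear Volterra integral equations with convolution kernel.
{\em Bull. London Math. Soc.}, 28:59--65, 1996.

\bibitem{FLLX}
Y.~Feng, L.~Li, J.-G. Liu and X.~Xu.
Continuous and discrete one dimensional autonomous fractional ODEs.
arXiv:1703.02636, 2017.

\bibitem{Gr}
G.~Gripenberg.
Unique solutions of some Volterra integral equations.
{\em Math. Scand.}, 48:59--67, 1981.

\bibitem{GLS}
G.~Gripenberg, S.-O. Londen and O.~Staffans.
{\em Volterra Integral and Functional Equations}.
Cambridge University Press, 1990.

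\bibitem{Ma}
T.~Ma{\l}olepszy.
Blow-up solutions in one-dimensional diffusion models.
{\em Nonlinear Anal.}, 95:632--638, 2014.

\bibitem{MO07}
T.~Ma{\l}olepszy and W.~Okrasi\'nski.
Conditions for blow-up of solutions of some nonlinear Volterra integral equations.
{\em J. Comput. Appl. Math.}, 205:744--750, 2007.

\bibitem{MO08}
T.~Ma{\l}olepszy and W.~Okrasi\'nski.
Blow-up conditions for nonlinear Volterra integral equations with power nonlinearity.
{\em Appl. Math. Lett.}, 21:307--312, 2008.

\bibitem{MO10}
T.~Ma{\l}olepszy and W.~Okrasi\'nski.
Blow-up time for solutions to some nonlinear Volterra integral equations.
{\em J. Math. Anal. Appl.}, 366:372--384, 2010.

\bibitem{My94}
W.~Mydlarczyk.
A condition for finite blow-up time for a Volterra integral equation.
{\em J. Math. Anal. Appl.}, 181:248--253, 1994.

\bibitem{My99}
W.~Mydlarczyk.
The blow-up solutions of integral equations.
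{\em Colloq. Math.}, 79:147--156, 1999.

\bibitem{My01}
W.~Mydlarczyk.
A Volterra inequality with the power type nonlinear kernel.
{\em J. Inequal. Appl.}, 6:625--631, 2001.

\bibitem{Ok}
W.~Okrasi\'nski.
Nontrivial solutions to nonlinear Volterra integral equations.
{\em SIAM J. Math. Anal.}, 22:1007--1015, 1991.

\bibitem{Rob}
C.~A. Roberts.
Analysis of explosion for nonlinear Volterra equations.
{\em J. Comput. Appl. Math.}, 97:153--166, 1998.

\bibitem{RLO}
C.~A. Roberts, D.~G. Lasseigne and W.~E. Olmstead.
Volterra equations which model explosion in a diffusive medium.
{\em J. Integral Equations Appl.}, 5:531--546, 1993.

\bibitem{Va}
V.~A. Vatutin.
Sufficient regularity conditions for Bellman--Harris branching processes.
{\em Theory Probab. Appl.}, 31:50--57, 1987.

\end{thebibliography}
\end{document}
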